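\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Db}{\overline{D}}
\begin{document}

\begin{center}
{\large\bf General solution of the dispersionless supersymmetric\\ KdV-type hierarchies}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain in closed form, for every $s$, the alternative dispersionless limit of the $N=2$ supersymmetric $(1,s)$-KdV hierarchy, previously known for $s=1,2$, and we integrate the resulting $N=1$ supersymmetric equations. Every generic local analytic solution is obtained from a solution of the bosonic Zakharov hierarchy by an explicit formula, which is based on a field dependent supertranslation and contains $2s$ arbitrary odd functions of one variable. The residues of the Lax function at its finite poles yield local conserved charges of arbitrarily high order. As examples, we solve the dispersionless supersymmetric two boson, KdV and Boussinesq equations.
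\end{abstract}

\section{Introduction}

Bosonic dispersionless hierarchies with a rational Lax function can be integrated by the hodograph method \cite{zakharov,krichever,tsarev}. The theory of their supersymmetric extensions is far less complete. The first supersymmetric Lax functions, for the KdV and two boson hierarchies, were found by trial \cite{barcelos,das}, and the direct classical limit of the Lax equation turned out to be singular \cite{moyal}. Das, Krivonos and Popowicz \cite{dkp} then proposed a scaling of the $N=2$ $(1,s)$-KdV hierarchies \cite{ks} which keeps $N=1$ supersymmetry, and carried it out for $s=1,2$ by expanding the Lax operator term by term. They left open what becomes of the fermionic covariant derivative in the limit, and how additional conserved charges are related to the Lax function.

Concerning solutions, the closest earlier result known to us is that of Bergner and Jackiw \cite{bergner} for the supersymmetric Chaplygin gas. There the equations for the density and the velocity do not contain the fermion, which is an arbitrary function of a Riemann invariant. Particular solutions of other supersymmetric models have been found by symmetry reduction \cite{grundland} and by expansion in Grassmann generators \cite{gao}. In the hierarchies of \cite{dkp} the fermions act back on the bosons, and we know of no general solution even for $s=1$.

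In this letter, we construct the limit for all $s$ and all flows, and we find its general solution. Section {\bf 2} collects the known facts about the bosonic hierarchy that we need. In section {\bf 3}, we derive the supersymmetric Lax function and identify the limit of the covariant derivative. Section {\bf 4} deals with the conserved charges. Our main result, the general solution, is stated and proved in section {\bf 5}. Examples follow in section {\bf 6}, and section {\bf 7} contains a summary.

Whenever we speak of solutions, the fields are analytic near the origin, depend on finitely many times $t_k$, and take values in a finitely generated complex Grassmann algebra. We denote the ideal of its nilpotent elements by $\mathfrak n$. The body of a field is its reduction modulo nilpotents, and functions of nilpotent increments are defined by their terminating Taylor series.

\section{Bosonic rational hierarchies}

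Let us begin with the bosonic system from which all solutions will be built. We reserve $(x,p)$ for the supersymmetric system and denote the phase space coordinates here by $(X,z)$, with $\{A,C\}=A_XC_z-A_zC_X$. The Zakharov hierarchy \cite{zakharov} has the Lax function
\begin{equation}\label{lambda}
\lambda=z+\sum_{i=1}^s\Omega_i\;,\qquad \Omega_i=\frac{\rho_i}{z-u_i}\;,
\end{equation}
where the fields are even. We assume that they are generic, meaning that all $\rho_i$ and all $u_i-u_l$ with $i\neq l$ are invertible. Besides the usual flows, there is one flow for each pole \cite{krichever},
\begin{equation}\label{bosflows}
\frac{\partial\lambda}{\partial t_k}=\{\lambda,b_k\}\;,\quad b_k=(\lambda^k)_{\geq0}\;,\qquad
\frac{\partial\lambda}{\partial\tau_i}=\{\lambda,-\Omega_i\}\;.
\end{equation}
The right hand sides vanish at $z=\infty$ and have at most double poles at the $u_l$. These are, therefore, first order quasilinear systems for $\rho_l,u_l$.

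Let us recall why the flows commute. Take any two of $\partial_X,\partial_{t_k},\partial_{\tau_i}$, call them $\partial_1,\partial_2$, and let $h_1,h_2$ be their Hamiltonians, that of $\partial_X$ being $z$. If derivatives are taken at fixed $\lambda$ instead of fixed $z$, the chain rule gives
\begin{equation}\label{zs}
\left.(\partial_1h_2-\partial_2h_1)\right|_\lambda=\partial_1h_2-\partial_2h_1+\{h_1,h_2\}\;.
\end{equation}
The right hand side is rational in $z$ and can have poles only at $u_1,\dots,u_s,\infty$. At each of these points $1/\lambda$ is a local coordinate, and each Hamiltonian is a polynomial in $\lambda$ with constant coefficients plus a regular term. At $\infty$ the regular term vanishes. The left hand side thus has no poles and vanishes at infinity, so that it is zero. Commutativity now follows from the Jacobi identity. By the Cauchy--Kovalevskaya theorem, generic initial values $\rho_i(X),u_i(X)$ determine a unique common solution. Since $\sum_i\partial_{\tau_i}\lambda=\partial_X\lambda$, it depends only on the $t_k$ and on
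\begin{equation}
y_i=X+\tau_i\;,\qquad i=1,\dots,s\;.
\end{equation}

The vanishing of (\ref{zs}) also shows that the form
\begin{equation}\label{dS}
dS=-\sum_l\Omega_l\,dy_l+\sum_kb_k\,dt_k
\end{equation}
is closed at fixed $\lambda$. Expanding it at each of the $s+1$ points and integrating term by term from the origin, we obtain the formal series
\begin{equation}\label{S}
S=\sum_kt_k\lambda^k+O(\lambda^{-1})\quad\mbox{at }\infty\;,\qquad
S=-y_i\lambda+r_i+\frac{m_i}{\lambda}+\frac{n_i}{\lambda^2}+\dots\quad\mbox{at }u_i\;.
\end{equation}
This defines the functions $r_i,m_i,n_i$ of $(y,t)$ by quadratures. From $\partial_XS=z-\lambda$ we have $\partial_Xr_i=u_i$ and $\partial_Xm_i=\rho_i$, so that $m_i$ is the mass coordinate associated with the $i$-th pole.

Finally, let us recall how (\ref{bosflows}) is solved, although our proofs do not use this. When the $2s$ zeros $z_c$ of $\lambda_z$ are simple, $R_c=\lambda(z_c)$ are Riemann invariants. By Tsarev's theorem \cite{tsarev}, the solutions with all $\partial_XR_c\neq0$ are given locally by
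\begin{equation}\label{hodograph}
\sum_i\frac{\rho_i\,y_i}{(z_c-u_i)^2}+\sum_kt_k\,b_k'(z_c)=W_c(R)\;,\qquad
\frac{\partial W_c}{\partial R_d}=\frac{W_d-W_c}{z_d-z_c}\,\frac{\partial z_c}{\partial R_d}\quad(c\neq d)\;.
\end{equation}
Here and below, a prime denotes the derivative with respect to the displayed argument.

\section{Supersymmetric hierarchies for arbitrary $s$}

The $N=2$ covariant derivatives obey $D^2=\Db^2=0$ and $D\Db+\Db D=-\partial$, and they will always act on the coefficients of an operator. The Lax operator of \cite{ks} is
\begin{equation}\label{L}
L=\partial-(D\Phi)\;,\qquad\Phi=P^{-1}(\Db P)\;,\qquad P=\partial^s+\sum_{i=1}^sJ_i\,\partial^{s-i}\;,
\end{equation}
where the $J_i$ are bosonic $N=2$ superfields. It follows from these definitions that
\begin{equation}\label{mc}
(\Db\Phi)=-\Phi^2\;,\qquad(DL)=0\;,\qquad(\Db L)=[L,\Phi]\;,\qquad\Db(PLP^{-1})=0\;.
\end{equation}
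We need the evolution of $P$ itself, and write the flows in the intertwining form
\begin{equation}\label{Pflow}
P_{t_k}=\tilde B_kP-PB_k=\left([B_k,P]P^{-1}\right)_{<0}P\;,\qquad
B_k=(L^k)_{\geq0}\;,\quad\tilde B_k=(PL^kP^{-1})_{\geq0}\;.
\end{equation}
The two expressions agree because $\tilde B_k=(PB_kP^{-1})_{\geq0}$, and together they show that $P_{t_k}$ is a differential operator of order less than $s$. Since $(\Db\tilde B_k)=0$, we find $\Phi_{t_k}=[B_k,\Phi]-(\Db B_k)$. Applying $D$ and using $(DB_k)=0$, we recover the Lax equation $L_{t_k}=[B_k,L]$. For $k=2$ and $s=1,2$, (\ref{Pflow}) gives the equations listed in \cite{ks}.

Let us now set
\begin{equation}
\cD=D+\Db\;,\qquad j_i=J_i\;,\qquad\eta_i=(D-\Db)J_i\;.
\end{equation}
We regard $j_i,\eta_i$ as independent $N=1$ superfields, with $\cD=\partial_\theta-\theta\partial$ and $\cD^2=-\partial$. The scaling of \cite{dkp} is
\begin{equation}\label{scale}
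j_i\to\alpha^ij_i\;,\qquad\eta_i\to\alpha^{i+1}\eta_i\;,\qquad\partial_{t_k}\to\alpha^{k-1}\partial_{t_k}\;,
\end{equation}
with $\partial$ replaced by $\alpha p$ after it has been moved to the right. The product of operators then becomes
\begin{equation}\label{star}
A\circ C=AC+\alpha^{-1}A_pC_x+O(\alpha^{-2})\;.
\end{equation}
From now on $\{A,C\}=A_xC_p-A_pC_x$, with the factors kept in this order when they are odd. We also introduce
\begin{equation}\label{phi}
\cP=p^s+\sum_{i=1}^sj_i\,p^{s-i}\;,\qquad\eta=\sum_{i=1}^s\eta_i\,p^{s-i}\;,\qquad\varphi=\frac{\eta}{2\cP}\;.
\end{equation}

No expansion of $P^{-1}$ is needed to take the limit. By the first relation in (\ref{mc}), we have exactly $L=\partial-(\cD\Phi)-\Phi^2$. After the scaling, $\Phi=-\alpha\varphi_\alpha$ with $\varphi_\alpha=\varphi+O(\alpha^{-1})$, and therefore
\[
\alpha^{-1}L=p+\cD\varphi_\alpha-\alpha\,\varphi_\alpha\circ\varphi_\alpha\;.
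\]
The ordinary square of the odd function $\varphi_\alpha$ vanishes, so that the last term is finite by (\ref{star}). Hence the limit $\alpha\to\infty$ exists for every $s$ and equals
\begin{equation}\label{lax}
\boxed{\;\cL=p+\cD\varphi+\varphi_x\varphi_p=p+\cD\varphi+\tfrac12\{\varphi,\varphi\}\;.\;}
\end{equation}

The flows converge as well. The scaled derivation $\alpha^{-1}(D-\Db)$ sends $j_i$ to $\eta_i$ and $\eta_i$ to $\alpha^{-2}\partial j_i$. It tends to an odd derivation $\delta$ which anticommutes with $\cD$ and satisfies $\delta j_i=\eta_i$, $\delta\eta_i=0$. By (\ref{star}), the equation (\ref{Pflow}) for $j_i$ has a finite limit. The equation for $\eta_i$ then tends to the result of applying $\delta$ to this limit. Since $\varphi=\frac12\delta\log\cP$, we have $\delta\varphi=\delta\cL=0$, and the dispersionless hierarchy is
\begin{equation}\label{flows}
(\log\cP)_{t_k}=\{\log\cP,\cB_k\}_{<0}\;,\qquad\varphi_{t_k}=\{\varphi,\cB_k\}_{<0}\;,\qquad\cB_k=(\cL^k)_{\geq0}\;.
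\end{equation}
It is manifestly $N=1$ supersymmetric, and the second supersymmetry survives as the nilpotent symmetry $\delta$.

We can now see what happens to the covariant derivative. Before the limit, $L=-(\cD+\Phi)^2$. The graded commutator with $\cD+\Phi$ tends to the odd vector field
\begin{equation}\label{nabla}
\nabla=\cD+\{\varphi,\cdot\,\}\;,\qquad\mbox{with}\qquad\nabla^2=\{\cL,\cdot\,\}\;,\qquad\nabla\cL=0\;.
\end{equation}
To verify the first identity, note that both sides are vector fields. From $\nabla p=\varphi_x$, $\nabla x=-\theta-\varphi_p$ and $\nabla\theta=1$ we obtain $\nabla^2p=\cL_x$, $\nabla^2x=-\cL_p$ and $\nabla^2\theta=0$, as required. For the second, we have
\[
\cD\cL=-\varphi_x+(\cD\varphi)_x\varphi_p-\varphi_x(\cD\varphi)_p=-\{\varphi,p+\cD\varphi\}\;,
\]
while $\{\varphi,\varphi_x\varphi_p\}=\varphi_x\varphi_{xp}\varphi_p-\varphi_p\varphi_x\varphi_{xp}=0$.

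The polynomial part of $\nabla\cL^k=0$ reads $\cD\cB_k=-\{\varphi,\cB_k\}_{\geq0}$, so that (\ref{flows}) gives $\varphi_{t_k}=\nabla\cB_k$. Moreover, any variation $\dot\varphi$ changes (\ref{lax}) by $\dot\cL=\nabla\dot\varphi$. We thus arrive at the Lax equation
\begin{equation}\label{laxeq}
\cL_{t_k}=\nabla^2\cB_k=\{\cL,\cB_k\}\;.
\end{equation}

The equations are simplest in terms of the roots of $\cP$. Let us write
\begin{equation}\label{roots}
\cP=\prod_{i=1}^s(p-q_i)\;,\qquad\varphi=\sum_{i=1}^s\frac{\chi_i}{p-q_i}\;,\qquad\chi_i=-\tfrac12\delta q_i\;.
\end{equation}
We call the fields generic if all $q_i-q_l$ with $i\neq l$ and all $\cD\chi_i$ are invertible. In other words, the body of $\cP$ has simple roots and has no root in common with the body of $\cD\eta$. For such fields (\ref{roots}) is an invertible change of variables. Taking the residues of the first equation in (\ref{flows}) and applying $\delta$, we find the equivalent system
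\begin{equation}\label{rootflows}
(q_i)_{t_k}=\partial_x\left[\cB_k(q_i)\right]\;,\qquad(\chi_i)_{t_k}=\partial_x\left[\cB_k'(q_i)\,\chi_i\right]\;.
\end{equation}

These flows commute. Indeed, (\ref{rootflows}) gives $[\partial_{t_l},\partial_{t_k}]q_i=\partial_x[F(q_i)]$ with $F=\partial_{t_l}\cB_k-\partial_{t_k}\cB_l+\{\cB_l,\cB_k\}$. By (\ref{laxeq}) and the computation (\ref{zs}), the polynomial $F$ vanishes at infinity and hence identically. The statement for $\chi_i$ follows on applying $\delta$. It extends to nongeneric fields because the flows are polynomial in $j_i,\eta_i$ and their derivatives.

\section{Conserved charges}

In this section, we take the fields to be periodic in $x$ wherever integrals occur, and a vertical bar denotes the value at $\theta=0$. The standard charges are $H_k=\frac1{k+1}\int dx\,{\rm Res}\,\cL^{k+1}|$, where Res is the coefficient of $p^{-1}$. Since the residue of a Poisson bracket is a total $x$ derivative, (\ref{nabla}) shows that their variation is
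\begin{equation}
\dot H_k=\int dx\,{\rm Res}\,\nabla(\cL^k\dot\varphi)\big|
=\int dx\,d\theta\,\sum_i\left(\cB_k(q_i)\,\dot\chi_i+\cB_k'(q_i)\,\chi_i\,\dot q_i\right)\;.
\end{equation}
Thus (\ref{rootflows}) is Hamiltonian for every $s$, with $(q_i)_{t_k}=\partial_x(\delta H_k/\delta\chi_i)$ and $(\chi_i)_{t_k}=\partial_x(\delta H_k/\delta q_i)$. For $s=1$, this structure was given in \cite{das}.

Further charges come from the finite poles. For generic fields, the residue
\begin{equation}\label{a}
a_i=\mathop{\rm res}_{p=q_i}\cL=\cD\chi_i+\partial_x\sum_{l\neq i}\frac{\chi_l\chi_i}{(q_i-q_l)^2}
\end{equation}
is invertible. Let us fix a flow $t=t_k$ and put $v_i=a_i^{-1}\,{\rm res}_{q_i}(\cL\,\partial_p\cB_k)$. By (\ref{lax}), the coefficients of the higher order poles of $\cL$ at $q_i$ are multiples of $\chi_i$, so that $v_i\chi_i=\cB_k'(q_i)\chi_i$. The residue of (\ref{laxeq}) and the second equation in (\ref{rootflows}) therefore have the same form,
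\begin{equation}
(a_i)_t=(v_ia_i)_x\;,\qquad(\chi_i)_t=(v_i\chi_i)_x\;.
\end{equation}
Consequently, $\partial_t-v_i\partial_x$ commutes with $a_i^{-1}\partial_x$ and annihilates all the superfields
\begin{equation}\label{Psi}
\Psi_{i,N}=\left(\frac1{a_i}\,\partial_x\right)^N\frac{\chi_i}{a_i}\;,\qquad N=0,1,2,\dots
\end{equation}
It follows that, for every polynomial $G$, the local charge
\begin{equation}\label{charges}
\int dx\;a_i\,G(\Psi_{i,0},\Psi_{i,1},\dots)\big|
\end{equation}
is conserved by all the flows. Differentiation with respect to the mass is a familiar device in gas dynamics, and it was applied to fermions in \cite{bergner}. Here the Lax function supplies the density $a_i$ for which it works.

For instance, the charges with $G=\Psi_{i,N}\Psi_{i,N+1}$ are linearly independent, since on fields with $a_i|=1$ they reduce to $\int dx\,\partial^N\chi_i\,\partial^{N+1}\chi_i|$. They vanish together with the fermions, unlike any nonzero linear combination of the $H_k$.

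\section{General solution}

Let us take a generic solution of the bosonic equations (\ref{bosflows}), with the potentials $r_i,m_i,n_i$ of (\ref{S}), and $2s$ arbitrary odd functions $\epsilon_i(m),\nu_i(m)$, analytic near $m=0$. We define superfields $y_i(x,\theta,t)$ by
\begin{equation}\label{y}
x=y_i+\theta\,\epsilon_i(m_i)+\int_0^{m_i}\epsilon_i(m)\,\epsilon_i'(m)\,dm\;,\qquad m_i=m_i(y,t)\;,\qquad i=1,\dots,s\;.
\end{equation}
The last two terms are nilpotent, so that iteration gives a unique solution after finitely many steps. Substituting it, we regard all bosonic quantities as functions of $(x,\theta,t)$, and we set
\begin{equation}\label{sol}
\boxed{\;\chi_i=\Theta_i\,\partial_xm_i\;,\qquad
q_i=\partial_x\left[r_i-2n_i\,\Theta_i\,\epsilon_i'(m_i)\right]+\chi_i\,\nu_i(m_i)\;,\qquad\Theta_i=\theta+\epsilon_i(m_i)\;.\;}
\end{equation}
Our main result is the following.

\medskip
{\it The superfields (\ref{sol}) are generic and satisfy all the equations (\ref{rootflows}). Conversely, arbitrary generic analytic initial values of $q_i,\chi_i$ are produced by exactly one choice of the bosonic solution and of the functions $\epsilon_i,\nu_i$. In particular, every generic analytic solution has the form (\ref{sol}).}
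\medskip

If the $\epsilon_i$ are equal to one and the same constant and $\nu_i=0$, this is an ordinary supersymmetry transformation of the bosonic solution $q_i=u_i$, $\chi_i=\theta\rho_i$. In general, each pole is supertranslated separately, with a parameter that depends on its mass coordinate. Field dependent supertranslations are well known from nonlinear realizations of supersymmetry \cite{va}.

Genericity is clear, since $q_i$ and $\cD\chi_i$ have the same bodies as $u_i$ and $\rho_i$. We prove the remaining assertions in five steps. In the first four, $\varphi$, $\cL$ and $\cB_k$ denote the functions built from (\ref{sol}) by means of (\ref{roots}) and (\ref{lax}). We write
\[
g_i=\Theta_i\,\epsilon_i'(m_i)
\]
for the derivative of the last two terms in (\ref{y}) with respect to $m_i$. Since $\Theta_i$ is odd, the product of any two of its multiples vanishes. In particular, $g_i^2=g_i\chi_i=0$. Furthermore, $\partial g_i/\partial m_i=\Theta_i\epsilon_i''$, so that $q_i-\partial_xr_i$ is also a multiple of $\Theta_i$.

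\medskip\noindent
{\it 1. A nilpotent version of Liouville's theorem.} Let $V_i$ be the set of formal series with superfield coefficients of the form
\begin{equation}\label{V}
F=F_{-1}\lambda+F_0+F_1\lambda^{-1}+F_2\lambda^{-2}+\dots\;,\qquad F_{-1}=g_iF_1\;.
\end{equation}
For $\zeta=\lambda^{-1}+g_i\lambda$ we have $\zeta^N=\lambda^{-N}+Ng_i\lambda^{2-N}$. Hence $V_i$ consists exactly of the power series $\sum_{N\geq0}c_N\zeta^N$, the coefficients being $c_N=F_N-(N+2)g_iF_{N+2}$. It is therefore a ring, and it contains $1/F$ whenever $F_0$ is invertible.

Suppose that a rational function $\Delta(z)$ vanishes at infinity, has poles only at the $u_i$, and has its expansion at each $u_i$ in $V_i$. Then $\Delta=0$. Indeed, its poles are simple, so that $\Delta=\sum_ld_l\Omega_l$. Condition (\ref{V}) reads $d_i=g_i\sum_lM_{il}d_l$, where $M_{il}$ is the coefficient of $\lambda^{-1}$ in $\Omega_l$ at $u_i$. Since the $g_i$ are nilpotent, iteration gives $d_i=0$.

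\medskip\noindent
{\it 2. The function $\varphi$.} Let us put $\hat S=x\lambda+S$ and differentiate at fixed $\lambda$. By (\ref{dS}) and (\ref{y}), the results are the expansions of the rational functions
\begin{align}
\pi&=\partial_x\hat S=z+\sum_lg_l\,(\partial_xm_l)\,\Omega_l\;,\nonumber\\
\beta_k&=\partial_{t_k}\hat S=b_k+\sum_lg_l\,(\partial_{t_k}m_l)\,\Omega_l\;,\label{three}\\
f&=\cD\hat S+\theta\lambda=-\sum_l(\cD y_l)\,\Omega_l\;.\nonumber
\end{align}
At $u_i$ we have
\begin{equation}\label{Shat}
\hat S=(x-y_i)\lambda+r_i+m_i\lambda^{-1}+n_i\lambda^{-2}+\dots
\end{equation}
Equation (\ref{y}) gives $\partial(x-y_i)=g_i\,\partial m_i$ for $\partial=\partial_x,\partial_{t_k}$, and $\cD(x-y_i)=\epsilon_i+g_i\cD m_i$. Therefore,
\begin{equation}\label{inV}
\pi\in V_i\;,\qquad\beta_k\in V_i\;,\qquad f-\Theta_i\lambda\in V_i\;.
\end{equation}

Let us compare $f$ with $\varphi(\pi)=\sum_l\chi_l/(\pi-q_l)$. Since $\pi-q_l$ differs from $z-u_l$ by a nilpotent term, $\varphi(\pi)$ is rational in $z$, has poles only at $u_1,\dots,u_s$, and vanishes at infinity. At $u_i$, the terms with $l\neq i$ belong to the ring $V_i$. In the remaining term we may drop all multiples of $\Theta_i$ from the denominator, which gives
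\[
\frac{\chi_i}{\pi-q_i}=\frac{\Theta_i\,\partial_xm_i}{\lambda^{-1}\partial_xm_i+\lambda^{-2}\partial_xn_i+\dots}
=\Theta_i\lambda+\Theta_i\cdot(\mbox{power series in }\lambda^{-1})\;.
\]
The last term lies in $V_i$ because $g_i\Theta_i=0$. Thus $f-\varphi(\pi)$ satisfies the assumptions of step 1, and
\begin{equation}\label{f}
f=\varphi(\pi)\;.
\end{equation}

\medskip\noindent
{\it 3. The Lax function.} Consider the expansions at infinity, where $f=\cD S$ and $\pi=\lambda+\partial_xS$. At fixed $\lambda$, we have $\cD f=\lambda-\pi$ and $\cD\pi=\partial_xf=\varphi_x+\pi_x\varphi_p$, with the derivatives of $\varphi$ evaluated at $p=\pi$. Applying $\cD$ to (\ref{f}) and using $\varphi_p^2=0$, we find
\[
\lambda-\pi=\cD\varphi+(\cD\pi)\,\varphi_p=\cD\varphi+\varphi_x\varphi_p\;.
\]
This says that $\lambda=\cL(\pi)$. Both $\beta_k$ and $\cB_k(\pi)$ are, therefore, equal to $\lambda^k+O(z^{-1})$ at infinity. Both belong to every $V_i$ by (\ref{inV}), and step 1 gives
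\begin{equation}\label{HJ}
\partial_{t_k}\hat S=\cB_k(\partial_x\hat S)\;.
\end{equation}

\medskip\noindent
{\it 4. The equations of motion.} Let us fix $i$ and $k$, suppress them, and insert (\ref{Shat}) into (\ref{HJ}). With $\pi_+=r_x+m_x\lambda^{-1}+n_x\lambda^{-2}+\dots$, the right hand side is $\cB(\pi_+)+gm_x\lambda\,\cB'(\pi_+)$. The coefficients of $\lambda^0,\lambda^{-1},\lambda^{-2}$ give
\begin{equation}\label{coeff}
r_t=\cB+g\,m_x^2\,\cB''\;,\qquad m_t\equiv\cB'm_x\;,\qquad n_t\equiv\cB'n_x+\tfrac12\cB''m_x^2\;.
\end{equation}
Here $\cB,\cB',\cB''$ are evaluated at $r_x$, and $\equiv$ means equality up to multiples of $\Theta$.

Now $\chi=\Xi_x$ with $\Xi=\int_0^m\Theta\,dm$, and (\ref{coeff}) gives $\Xi_t=\Theta m_t=\cB'(q)\chi$. The $x$ derivative of this relation is the second equation in (\ref{rootflows}). Similarly, $q=(r+K)_x$ with
\[
K(m,n,\theta)=\int_0^m\Theta\,\nu\,dm-2ng\;.
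\]
Both $\partial K/\partial m=\Theta(\nu-2n\epsilon'')$ and $\partial K/\partial n=-2g$ are multiples of $\Theta$. Hence $K_x^2=0$, and (\ref{coeff}) yields the exact relation $K_t=\cB'K_x-g\,m_x^2\,\cB''$. Adding $r_t$, we obtain
\[
(r+K)_t=\cB(r_x)+\cB'(r_x)K_x=\cB(q)\;,
\]
whose $x$ derivative is the first equation in (\ref{rootflows}).

\medskip\noindent
{\it 5. The initial values.} The data in (\ref{sol}) are the functions $\epsilon_i,\nu_i$ and the initial values $\rho_i(X),u_i(X)$ on the line $y_1=\dots=y_s=X$, $t=0$. Expanding (\ref{y}) and (\ref{sol}) at $t=0$ in powers of the odd functions, we find
\begin{align}
\cD\chi_i|&=\rho_i+O_2\;,\qquad q_i|=u_i+O_2\;,\qquad\chi_i|=\rho_i\,\epsilon_i(m_i)+O_2\;,\nonumber\\
\cD q_i|&=\rho_i\,\nu_i(m_i)-\partial_x\Big(2n_i\,\epsilon_i'(m_i)+\sum_l\epsilon_l(m_l)\frac{\partial r_i}{\partial y_l}\Big)+O_2\;.\label{initial}
\end{align}
The bosonic quantities are now taken at $y_1=\dots=y_s=x$, and $O_2$ stands for terms at least quadratic in the odd functions.

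Let the left hand sides be prescribed. Modulo $\mathfrak n$, they fix the bodies of $\rho_i$ and $u_i$. Suppose that we have found data which reproduce them modulo $\mathfrak n^N$, with $N\geq1$. A correction of the data with values in $\mathfrak n^N$ changes the bosonic solution and its potentials only by elements of $\mathfrak n^N$, by uniqueness for (\ref{bosflows}) over the quotient algebra. It therefore changes the terms $O_2$ only by elements of $\mathfrak n^{N+1}$. To the same accuracy, the bosonic quantities in the terms linear in $\epsilon_i,\nu_i$ may be replaced by their bodies when computing the change.

The resulting linear system for the correction is triangular. It determines first $\rho_i$ and $u_i$, then $\epsilon_i$, and finally $\nu_i$. It has a unique solution modulo $\mathfrak n^{N+1}$, because the body of $\rho_i$ does not vanish and the body of $m_i$ is consequently a local coordinate. Since $\mathfrak n$ is nilpotent, induction on $N$ shows that the data exist and are unique. Lastly, the evolution equations (\ref{rootflows}) determine all Taylor coefficients of an analytic solution from its initial values, so that every generic analytic solution coincides with one of the form (\ref{sol}). This completes the proof.

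\medskip
The functions $\epsilon_i$ have a simple relation to the charges of section {\bf 4}. The coefficient of $\lambda^{-1}$ in (\ref{f}) at $u_i$ gives $\cD m_i\equiv-\partial_xm_i\sum_{l\neq i}\chi_l/(q_i-q_l)^2$. Since $\cD\Xi_i=m_i+(\cD m_i)\Theta_i$, comparison with (\ref{a}) shows that
\begin{equation}\label{am}
a_i=\partial_xm_i\;,\qquad\Psi_{i,0}=\theta+\epsilon_i(m_i)\;.
\end{equation}
The charges (\ref{charges}) are thus integrals $\int dm\,G(\epsilon_i,\epsilon_i',\dots)$ of profiles which do not evolve.

\section{Supersymmetric two boson, KdV and Boussinesq hierarchies}

Let us first make contact with \cite{dkp}. Written out, the Lax function (\ref{lax}) is
\begin{equation}
\cL=p+\frac{\cD\eta}{2\cP}-\frac{(\cD\cP)\,\eta}{2\cP^2}-\frac{\eta_p\eta_x}{4\cP^2}
+\frac{\cP_p\,\eta\eta_x+\cP_x\,\eta_p\eta}{4\cP^3}\;.
\end{equation}
We have $\cB_2=p^2+\cD\eta_1$. With $j_0=1$ and $\eta_0=j_{s+1}=\eta_{s+1}=0$, the second flow is
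\begin{align}
(j_i)_{t_2}&=2(j_{i+1})_x-2j_i(j_1)_x-(s-i+1)\,j_{i-1}(\cD\eta_1)_x\;,\nonumber\\
(\eta_i)_{t_2}&=2(\eta_{i+1})_x-2\eta_i(j_1)_x-2j_i(\eta_1)_x-(s-i+1)\,\eta_{i-1}(\cD\eta_1)_x\;.
\end{align}
For $s=1$ and $s=2$, these are the Lax functions and the superfield equations of \cite{dkp}.

The case $s=1$ is the dispersionless supersymmetric two boson equation. With $q=-j_1$, $\chi=\eta_1/2$ and $t=t_2$, it reads
\begin{equation}\label{stb}
q_t=(q^2+2\cD\chi)_x\;,\qquad\chi_t=2(q\chi)_x\;.
\end{equation}
The bosonic system is that of shallow water, $u_t=(u^2+2\rho)_y$, $\rho_t=2(u\rho)_y$, and the potentials are defined by $dm=\rho\,(dy+2u\,dt)$ and $dn=u\,dm+\rho^2dt$. The general solution of (\ref{stb}) is, therefore,
\begin{equation}\label{stbsol}
x=y+\theta\epsilon+\int_0^m\epsilon\epsilon'\,dm\;,\qquad\chi=\rho\,(\theta+\epsilon)\;,\qquad
q=u+\chi\left(\nu-3u\epsilon'-2n\epsilon''\right)\;,
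\end{equation}
where $\epsilon$ and $\nu$ are evaluated at $m$. Using $\cD\chi=m_x=\rho-g\rho^2$, $\chi\chi_x=g\rho^3$ and $\chi\,\cD y=0$, we can invert these relations,
\begin{equation}\label{inverse}
\rho=\cD\chi+\frac{\chi\chi_x}{\cD\chi}\;,\qquad u=q-\frac{\chi\,\cD q}{\cD\chi}\;,\qquad
dy=dx-\frac{\chi\chi_x}{(\cD\chi)^2}\,(dx+2q\,dt)\;,
\end{equation}
the differentials being taken at fixed $\theta$. A reciprocal transformation thus removes the fermions from the bosonic equations altogether.

The third flow for $s=1$ admits the reduction $q=0$. With $t=t_3$, it becomes the dispersionless supersymmetric KdV equation of \cite{barcelos},
\begin{equation}
\chi_t=3(\chi\,\cD\chi)_x\;,
\end{equation}
up to the sign convention for $\cD^2$. The second formula in (\ref{inverse}) gives $u=0$, after which $r=n=0$ and $\nu=0$. The general solution is then given by the first two formulas in (\ref{stbsol}), with
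\begin{equation}
\rho=\rho_0(y+6\rho t)\;,\qquad dm=\rho\,dy+3\rho^2dt\;,
\end{equation}
where $\rho_0$ is an arbitrary invertible even function.

For the Boussinesq equation, $s=2$ and $t=t_2$, the variables (\ref{roots}) are
\begin{equation}
q_{1,2}=\tfrac12\Big(-j_1\pm\sqrt{j_1^2-4j_2}\Big)\;,\qquad\chi_{1,2}=\pm\frac{\eta_1q_{1,2}+\eta_2}{2(q_1-q_2)}\;.
\end{equation}
With $u_{12}=u_1-u_2$ and $y_{12}=y_1-y_2$, the expansion of (\ref{dS}) at $u_1$ gives
\begin{align}
dr_1&=u_1\,dy_1+\frac{\rho_2}{u_{12}}\,dy_{12}+(u_1^2+2\rho_1+2\rho_2)\,dt\;,\nonumber\\
dm_1&=\rho_1\Big(dy_1-\frac{\rho_2}{u_{12}^2}\,dy_{12}+2u_1\,dt\Big)\;,\\
dn_1&=\Big(u_1+\frac{\rho_2}{u_{12}}\Big)dm_1+\rho_1^2\Big(\frac{\rho_2}{u_{12}^3}\,dy_{12}+dt\Big)\;.\nonumber
\end{align}
The other three potentials follow by exchanging the indices 1 and 2. Substitution into (\ref{y}) and (\ref{sol}) gives the general solution. Even constant $\rho_i,u_i$, for which the potentials are linear, produce exact solutions with four arbitrary odd functions.

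\section{Conclusion}

We have shown that the scaling of \cite{dkp} leads, for every $s$, to a commuting Hamiltonian hierarchy with the Lax function (\ref{lax}), whose Hamiltonian vector field is the square of an odd one. Its finite poles give the local charges (\ref{charges}). Formulas (\ref{y}) and (\ref{sol}) reduce the Cauchy problem for all flows to that of the bosonic Zakharov hierarchy, followed by quadratures and a terminating iteration. The solution is local and requires simple roots $q_i$ and invertible $\cD\chi_i$. We have not treated the points where these conditions fail, nor the other two families of $N=2$ hierarchies, and we do not claim that the charges found here exhaust all conservation laws.

\end{document}
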